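\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Finiteness of Series for $1/\pi^k$ Using Roth's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a given hypergeometric sequence yields a Ramanujan-type series for $1/\pi^k$ in only finitely many integer bases, and that the number of such bases is effectively bounded. The proof is unconditional, holds for every $k$, and does not assume that the series has a modular or geometric origin. It also applies to non-hypergeometric sequences and to small algebraic arguments of bounded degree.
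\end{abstract}

\maketitle

\section{Introduction}

The series of Ramanujan \cite{Ra} and their many descendants share the shape
\begin{equation} \label{shape}
\sum_{n=0}^\infty U(n)\,P(n)\,z^n=\frac{c}{\pi^k},
\end{equation}
with a sequence of integers $U(n)$, a polynomial $P$, and algebraic numbers $z$ and $c\neq0$. Two examples, due to Ramanujan and to Guillera (see \cite{Gu}), are
\[
\sum_{n=0}^\infty\frac{(4n)!}{n!^4}\,\frac{1103+26390n}{396^{4n}}=\frac{9801}{2\sqrt2\,\pi},
\qquad
\sum_{n=0}^\infty\binom{2n}{n}^5\frac{1+8n+20n^2}{(-2^{12})^n}=\frac{8}{\pi^2}.
\]
Both are hypergeometric, that is,
\begin{equation} \label{hyp}
U(n)=M^n\,\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{n!^r},
\end{equation}
where $\alpha_i\in\Q\setminus\Z$ and $M$ is the least positive integer that makes every $U(n)$ integral. Cohen and Guillera \cite{CG} tabulate the convergent rational series of this kind: there are 36 with $k=1$, ten with $k=2$, one with $k=3$ and two with $k=4$. In all of them $z=1/T$ for an integer $T$, which we call the \emph{base}.

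Can one sequence $U$ produce series in infinitely many bases? Three lines of work bear on this question:
\begin{itemize}
\item Complex multiplication explains the known series with $k=1$, and the rational series that arise from it have been listed \cite{CGG, CG}. This counts the series with a given explanation; as is pointed out in \cite{CG}, it does not exclude others.
\item For $k\geq2$, series have been found by the Wilf--Zeilberger method and by numerical search \cite{AG, Gu}, and those with $k=2$ have been linked experimentally to Hilbert modular forms \cite{DPVZ}. These methods give no upper bound for their number.
\item The theory of $G$-functions of Siegel, Galochkin, Bombieri and the Chudnovskys (see \cite{An, Bo, CC}) restricts the algebraic relations among the values of a $G$-function and its derivatives at a single point $1/T$.
\end{itemize}
The last theory does not apply directly to \eqref{shape}, because $\pi$ is not given as a value of a fixed $G$-function at $1/T$. To our knowledge, the literature contains no finiteness theorem for any $k\geq2$.

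Here we show that the answer is no, for every $k$ and every sequence \eqref{hyp} with $r\geq 2$. The number of bases is effectively bounded, even though the degree and the coefficients of $P$ are unrestricted (Theorem \ref{thmhyp}). This follows from Theorem \ref{thmmain}, which allows non-hypergeometric sequences, any non-zero right hand side, and algebraic arguments that are small compared with their height. We do not bound the size of the bases, so we do not prove that the tables in \cite{CG} are complete.

The idea is to subtract two series from each other. This removes $\pi$ and leaves a relation between values of a $G$-function at two unrelated points, to which we apply the method of Thue, Siegel and Roth. Our auxiliary function is a two-variable form of the graded Pad\'e approximants introduced by G.~V.~Chudnovsky (see \cite{CC}, and \cite{FR} for a recent account).

\section{The adjoint equation} \label{secadj}

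We call a non-zero sequence of integers $U(n)$ \emph{admissible} if
\[ f(t)=\sum_{n=0}^\infty U(n)\,t^n \]
converges near $0$ and is annihilated by an operator $L\in\Q(t)[\mathrm d/\mathrm dt]$ of order $r\geq2$, such that every subgroup of finite index in the monodromy group of $L$ acts irreducibly on the solutions. We check in Section \ref{sechyp} that the sequences \eqref{hyp} are admissible.

Let $h$ be the absolute logarithmic Weil height. Fix an admissible $U$, a complex number $\theta\neq0$, an integer $d\geq1$ and a real number $\varepsilon>0$. Let $S$ be the set of algebraic numbers $z$ with
\begin{equation} \label{small}
0<|z|\leq e^{-\varepsilon h(z)}
\end{equation}
for which there are a number field $K_z\subset\CC$ of degree at most $d$, containing $z$, and a polynomial $P\in K_z[n]$, such that
\begin{equation} \label{series}
\sum_{n=0}^\infty U(n)\,P(n)\,z^n=\theta.
\end{equation}
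Our aim is to bound the size of $S$.

The column vector $\bff=(f,f',\dots,f^{(r-1)})^{\mathsf T}$ has entries in $\Z[[t]]$ and satisfies a system $\bff'=A\bff$. Choose $a\in\Z[t]\setminus\{0\}$ such that $aA$ has entries in $\Z[t]$, and $R\in(0,1]$ such that $a$ has no zero in $0<|t|\leq2R$. Then $f$ converges for $|t|<2R$.

Let $z\in S$ with $|z|\leq R/4$. The left hand side of \eqref{series} is the value of $P(t\,\mathrm d/\mathrm dt)f$ at $z$. By the differential equation it equals $\ell\,\bff(z)$ for a row vector $\ell\in K_z^r$, and $\ell\neq0$ since $\theta\neq0$. Let $g$ be the solution of the adjoint system
\begin{equation} \label{adjoint}
g'=-gA,\qquad g(z)=\ell.
\end{equation}
It is holomorphic in the disc $|t-z|<|z|$. As $(g\bff)'=0$, we have $g(t)\bff(t)=\theta$ throughout this disc.

Now take two such points $z_1,z_2\in S$, not necessarily distinct, with corresponding $\ell_1,\ell_2$ and $g_1,g_2$. On the polydisc $\mathbb D=\{|t_i-z_i|<|z_i|,\ i=1,2\}$ we obtain
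\begin{equation} \label{key}
g_1(t_1)\,\bff(t_1)-g_2(t_2)\,\bff(t_2)=0,
\end{equation}
an identity from which $\theta$ has disappeared. We keep this notation until the end of Section \ref{secpade}, and put
\[ \xi=(z_1,z_2),\qquad h_i=h(z_i),\qquad K=K_{z_1}K_{z_2}, \]
so that $[K:\Q]\leq d^2$. We first show that no relation like \eqref{key} has algebraic coefficients.

\begin{lem} \label{lemind}
The $2r$ entries of $g_1(t_1)$ and $g_2(t_2)$ are linearly independent over the algebraic functions of $(t_1,t_2)$.
\end{lem}

\begin{proof}
Suppose that $g_1(t_1)x+g_2(t_2)y=0$ on some open set, where $x,y$ are column vectors of algebraic functions and, say, $x\neq0$. Fixing a general value of $t_2$, we get $g_1(t)x(t)=x_0(t)$ with $x\neq0$ and $x_0$ algebraic functions of one variable.

The loops along which the branches $x$ and $x_0$ return to themselves give a subgroup $\Gamma$ of finite index in the monodromy group of the adjoint system. This representation is dual to that of $L$, so $\Gamma$ acts irreducibly. For $\gamma\in\Gamma$ we have $(\gamma g_1-g_1)x=0$. The span of the solutions $\gamma g_1-g_1$ is $\Gamma$-stable. It is not zero, for otherwise $g_1$ would span a stable line, while $r\geq2$. So it contains every solution, which forces $x=0$, a contradiction.
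\end{proof}

Inside the field of meromorphic functions on $\mathbb D$, let $F_0=K(t_1,t_2)$, and let $F_1$ be generated over $F_0$ by the entries of $\bff(t_1)$ and $\bff(t_2)$. By a \emph{monomial} we mean a product $g^\alpha$ of entries of $g_1(t_1)$ and $g_2(t_2)$. Let $\rho(\Delta)$ be the dimension of the $F_0$-span of the monomials of degree at most $\Delta$. Thus $\rho(0)=1$ and $\rho(\Delta)\leq(\Delta+1)^{2r}$.

\begin{lem} \label{lemdim}
For $\Delta\geq1$, the $F_1$-span of the monomials of degree at most $\Delta$ has dimension at most $\rho(\Delta)-\rho(\Delta-1)$.
\end{lem}

\begin{proof}
The algebra $\mathcal R$ generated over $F_0$ by the monomials is the coordinate ring of an irreducible $F_0$-variety $V\subset\mathbb A^{2r}$ with generic point $(g_1,g_2)$. Over $\overline{F_1}$ this variety is reduced, as the characteristic is zero. Its irreducible components are defined over $\overline{F_0}$ and are conjugate over $F_0$.

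Suppose that a non-zero linear form vanishes on one of these components. Then some non-zero linear form with coefficients in $\overline{F_0}$ does so too, and the product of its conjugates vanishes on $V$. Hence one of the conjugates vanishes at $(g_1,g_2)$, contrary to Lemma \ref{lemind}. It follows that no non-zero linear form is a zero divisor in $\mathcal R\otimes_{F_0}F_1$.

Let $u\in\mathcal R\otimes_{F_0}F_1$ be the linear form with coefficients $(\bff(t_1),-\bff(t_2))$, and let $\mathcal R_\Delta$ be the $F_0$-span of the monomials of degree at most $\Delta$. Multiplication of functions maps $\mathcal R_\Delta\otimes F_1$ onto the span in the lemma. By \eqref{key} the kernel contains $u\cdot(\mathcal R_{\Delta-1}\otimes F_1)$, which has dimension $\rho(\Delta-1)$.
\end{proof}

\section{Graded Pad\'e approximants} \label{secpade}

We have no control over the heights of $\ell_1$ and $\ell_2$. We therefore keep the degree in the $g_i$ bounded and let the degrees in the $t_i$ tend to infinity, so that these heights only enter the error terms.

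Assume $h_1,h_2\geq1$, and fix positive integers $w_1,w_2$ with
\begin{equation} \label{weights}
\frac12\leq\frac{w_1h_1}{w_2h_2}\leq2.
\end{equation}
Let $m_i=Nw_i$, where $N$ is a large integer. The symbols $O$ and $o$ refer to $N\to\infty$ and may depend on all the other data, including $z_i$ and $\ell_i$. In contrast, the constants $c_0,c_1$ below depend only on $U$ and $d$, and $C_1,C$ only on $U$, $d$ and $\varepsilon$. All four are effective.

For a polynomial or a family of polynomials $Q$, let $\|Q\|$ be the largest absolute value of a coefficient. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. The \emph{index} $\ind\psi$ of a function $\psi\neq0$ holomorphic at $\xi$ is the least value of
\[ \frac{j_1}{m_1}+\frac{j_2}{m_2} \]
over the terms $(t_1-z_1)^{j_1}(t_2-z_2)^{j_2}$ that occur in its Taylor series. The index is a valuation, and a non-zero function independent of $N$ has index $O(1/N)$.

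\subsection{Taylor coefficients}

Define matrices $A_j,B_j$ over $\Q(t)$ by $y^{(j)}/j!=A_jy$ and $g^{(j)}/j!=gB_j$, for all solutions of $y'=Ay$ and $g'=-gA$.

Since $L$ has irreducible monodromy, it is irreducible. So the entries of $\bff$ are $G$-functions that are linearly independent over $\Q(t)$. In this situation, Chudnovsky's theorem (\cite{CC}; see \cite[Chapter VI]{An} or \cite[Chapter VIII]{DGS}) provides positive integers $\delta_m$ such that
\begin{equation} \label{galochkin}
\delta_m\,a^jA_j\in\mathrm{M}_r(\Z[t])\quad\text{for }0\leq j\leq m,
\end{equation}
together with an effective upper bound for $\limsup_{m\to\infty}(\log\delta_m)/m$.

The same integers serve for the $B_j$. Indeed, the fundamental matrix $Y(t,s)=\sum_iA_i(s)(t-s)^i$ has inverse $Y(s,t)$, so $g(t)=g(s)Y(s,t)$ and
\[ B_j=\sum_{i=0}^j(-1)^i\,\frac{A_i^{(j-i)}}{(j-i)!}. \]
The operator $\frac1{e!}(\mathrm d/\mathrm dt)^e$ maps $a^{-i}\Z[t]$ into $a^{-i-e}\Z[t]$, so \eqref{galochkin} holds with $B_j$ in place of $A_j$. Moreover, the matrices $\widetilde B_j=a^jB_j$ satisfy
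\[ (j+1)\widetilde B_{j+1}=a\widetilde B_j'-ja'\widetilde B_j-aA\widetilde B_j. \]
By induction, the degrees and the logarithms of the lengths of their entries are at most an effective constant times $j$.

\begin{lem} \label{lemliou}
Let $\varphi=\sum_\alpha Q_\alpha\,g^\alpha$, where the monomials have degree at most $\Delta\geq1$ and the $Q_\alpha\in\Z[t_1,t_2]$ have degree less than $m_i$ in $t_i$. Let $\beta\neq0$ be a Taylor coefficient of $\varphi$ at $\xi$ of order $(j_1,j_2)$, with $j_i\leq m_i$. Then
\[ \log|\beta|\geq-c_1\bigl(m_1h_1+m_2h_2+\Delta(m_1+m_2)+\log\|Q\|\bigr)-o(N). \]
\end{lem}

\begin{proof}
The coefficient of $(t_i-z_i)^j$ in $g_i$ is $\ell_i\widetilde B_j(z_i)/a(z_i)^j$. When we expand a monomial, the orders taken from its factors in the variable $t_i$ add up to at most $m_i$. Hence
\[ \beta\,\prod_{i=1}^2a(z_i)^{m_i}\,\delta_{m_i}^{\Delta} \]
is the value at $(z_1,z_2,\ell_1,\ell_2)$ of a polynomial with integer coefficients. This polynomial has degree at most $c_0m_i$ in $z_i$, and degree at most $\Delta$ in the entries of $\ell_1$ and $\ell_2$. The logarithm of its length is at most $\log\|Q\|+c_0\Delta(m_1+m_2)+o(N)$.

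By Liouville's inequality, a non-zero value at $x_1,\dots,x_e\in K$ of an integer polynomial $G$ has logarithmic absolute value at least
\[ -[K:\Q]\Bigl(\log\operatorname{length}(G)+\sum_\nu h(x_\nu)\deg_{x_\nu}G\Bigr). \]
The entries of $\ell_1$ and $\ell_2$ contribute $O(1)$ to this bound. Since $|z_i|\leq1$, the numbers $|a(z_i)|$ are at most the length of $a$, and the lemma follows.
\end{proof}

Note that the coefficient of $m_ih_i$ in Lemma \ref{lemliou} does not depend on $\Delta$.

\subsection{The auxiliary polynomial}

We now turn \eqref{key} into an integer polynomial which vanishes to high order at $\xi$, but whose height is too small to reflect the heights of $z_1$ and $z_2$.

\begin{prop} \label{propaux}
There is an integer $C\geq1$ with the following property. Let $z_1,z_2\in S$ have heights at least $C$, and let $w_1,w_2$ satisfy \eqref{weights}. Then for every large $N$ there is a non-zero $W\in\Z[t_1,t_2]$ such that
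\[ \deg_{t_i}W\leq Cm_i,\qquad\log\|W\|\leq C(m_1+m_2),\qquad\ind W\geq\frac12. \]
\end{prop}

\begin{proof}
For $C$ large, \eqref{small} gives $|z_i|\leq R/4$, so Section \ref{secadj} applies. Put
\[ \kappa=\biggl\lceil\frac{3d+3c_1+1}{\varepsilon}\biggr\rceil,\qquad\eta=\frac1{2d^2\kappa^2}, \]
and choose $\Delta_0\geq1$ with $(1-\eta)^{-\Delta_0}\geq(\Delta_0+1)^{2r}$. Some $\Delta\in\{1,\dots,\Delta_0\}$ satisfies
\[ \rho(\Delta)-\rho(\Delta-1)\leq\eta\,\rho(\Delta), \]
for otherwise $\rho(\Delta_0)>(1-\eta)^{-\Delta_0}$. Fix this $\Delta$ and write $\rho=\rho(\Delta)$. Both are bounded in terms of $U$, $d$ and $\varepsilon$.

From now on, let $g^\alpha$ run through $\rho$ monomials forming an $F_0$-basis for the span of the monomials of degree at most $\Delta$. By Lemma \ref{lemdim}, their $F_1$-span has a basis of monomials $e_\nu$ with at most $\eta\rho$ elements. Clearing denominators, we get
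\begin{equation} \label{reduce}
D\,g^\alpha=\sum_\nu E_{\nu\alpha}\,e_\nu,
\end{equation}
where $D\neq0$ and the $E_{\nu\alpha}$ are polynomials over the ring of integers $\mathcal O_K$ in $t_1$, $t_2$ and the entries of $\bff(t_1)$, $\bff(t_2)$. None of these objects depends on $N$.

\medskip

\emph{Step 1: construction.} We look for $Q_\alpha\in\Z[t_1,t_2]$, of degree less than $m_i$ in $t_i$, such that none of the power series
\[ \Phi_\nu=\sum_\alpha Q_\alpha E_{\nu\alpha}\in\mathcal O_K[[t_1,t_2]] \]
contains a term $t_1^{\mu_1}t_2^{\mu_2}$ with both $\mu_1<\kappa m_1$ and $\mu_2<\kappa m_2$. There are $\rho m_1m_2$ unknowns. In an integral basis of $K$, the number of equations is at most
\[ d^2\cdot\eta\rho\cdot\kappa^2m_1m_2=\tfrac12\rho m_1m_2. \]
The coordinates of the $E_{\nu\alpha}$ in this basis are integer power series that converge for $|t_i|<2R$. So the equations have integer coefficients of size $O(R^{-\kappa(m_1+m_2)})$. Siegel's lemma gives a non-zero solution with
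\begin{equation} \label{siegel}
\log\|Q\|\leq\kappa(m_1+m_2)\log(1/R)+o(N).
\end{equation}
The function $\varphi=\sum_\alpha Q_\alpha g^\alpha$ is not zero, as the $g^\alpha$ are independent over $F_0$. By \eqref{reduce},
\begin{equation} \label{remainder}
D\varphi=\sum_\nu\Phi_\nu\,e_\nu.
\end{equation}

\medskip

\emph{Step 2: $\ind\varphi\geq1$ for large $N$.} Order the exponents $(j_1,j_2)$ by the value of $j_1/w_1+j_2/w_2$, breaking ties by $j_1$. This order is compatible with addition and independent of $N$. Suppose that $\ind\varphi<1$, and let $\beta$ be the first non-zero Taylor coefficient of $\varphi$ at $\xi$. Its order $(j_1,j_2)$ satisfies $j_i<m_i$. The first non-zero Taylor coefficient of $D\varphi$ is then $\beta$ times a non-zero number independent of $N$, and it has order $(j_1+O(1),j_2+O(1))$.

The coefficient of $t_1^{\mu_1}t_2^{\mu_2}$ in $\Phi_\nu$ is $O(N^2\|Q\|R^{-\mu_1-\mu_2})$. On the polydisc $|t_i-z_i|\leq|z_i|/2$ we have $|t_i|\leq2|z_i|\leq R/2$, and the $e_\nu$ are $O(1)$. There, Step 1 and \eqref{remainder} give
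\[ |D\varphi|\leq O\bigl(N^2\|Q\|\bigr)\,\max_i\,\bigl(2|z_i|/R\bigr)^{\kappa m_i}. \]
By Cauchy's inequality,
\[ \log|\beta|\leq\log\|Q\|+\max_i\,\kappa m_i\log\frac{2|z_i|}{R}+\sum_{i=1}^2m_i\log\frac{2}{|z_i|}+o(N). \]

Put $\Lambda=\min(m_1h_1,m_2h_2)$, so that $m_1h_1+m_2h_2\leq3\Lambda$ by \eqref{weights}. We have $-dh_i\leq\log|z_i|\leq-\varepsilon h_i$. Together with \eqref{siegel} and Lemma \ref{lemliou}, this yields
\begin{align*}
\log|\beta|&\leq-(\kappa\varepsilon-3d)\Lambda+C_1(m_1+m_2)+o(N),\\
\log|\beta|&\geq-3c_1\Lambda-C_1(m_1+m_2)-o(N).
\end{align*}
By the choice of $\kappa$,
\[ \Lambda\leq2C_1(m_1+m_2)+o(N)\leq\frac{6C_1}{\min(h_1,h_2)}\,\Lambda+o(N). \]
Since $\Lambda\geq N$, this is impossible for large $N$ once $C\geq7C_1$.

\medskip

\emph{Step 3: passage to a polynomial.} We use a determinant, as in the Siegel--Shidlovsky method. Let $s$ be the dimension of the $F_0$-span of all partial derivatives of $\varphi$, so that $1\leq s\leq\rho$. The span of the derivatives of order at most $j$ grows strictly with $j$ until it becomes constant. Hence the derivatives of order less than $s$ already span.

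Put $b=a(t_1)a(t_2)$. By \eqref{adjoint}, a derivative of $\varphi$ of order $j$ is a combination of monomials of degree at most $\Delta$, with coefficients in $b^{-j}\Z[t_1,t_2]$. Choose a non-zero $q\in\mathcal O_K[t_1,t_2]$, independent of $N$, such that $q$ times each of these monomials has coordinates in $\mathcal O_K[t_1,t_2]$ with respect to the basis $g^\alpha$.

Take $s$ independent derivatives of order less than $s$, and multiply them by $qb^\rho$ to obtain $\psi_1,\dots,\psi_s$. By Step 2,
\[ \ind\psi_\nu\geq1-\rho/N\qquad(1\leq\nu\leq s). \]
The coordinates of the $\psi_\nu$ form an $s\times\rho$ matrix of rank $s$ over $\mathcal O_K[t_1,t_2]$. Its entries have degree at most $m_i+O(1)$ in $t_i$, and all conjugates of their coefficients have size at most $\|Q\|N^{O(1)}$. Let $W_0$ be a non-zero $s\times s$ minor.

As $\varphi\neq0$, some derivative of $\varphi$ does not vanish at $\xi$. Let $\psi_0$ be $q$ times this derivative. Then $\ind\psi_0=\ind q=O(1/N)$, and the coordinates of $\psi_0$ are holomorphic at $\xi$, because $b(\xi)\neq0$. Since $\psi_0$ lies in the $F_0$-span of $\psi_1,\dots,\psi_s$, Cramer's rule gives
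\[ W_0\,\psi_0=W_1\psi_1+\dots+W_s\psi_s \]
with $W_1,\dots,W_s$ holomorphic at $\xi$. Therefore $\ind W_0\geq1-O(1/N)$.

Finally, let $W\in\Z[t_1,t_2]$ be the product of the images of $W_0$ under the embeddings of $K$ into $\CC$. It is non-zero and divisible by $W_0$, so $\ind W\geq1/2$ for large $N$. Also
\[ \deg_{t_i}W\leq d^2\rho\,m_i+O(1),\qquad\log\|W\|\leq d^2\rho\log\|Q\|+o(N). \]
In view of \eqref{siegel}, the proposition follows on enlarging $C$.
\end{proof}

\section{Roth's lemma}

We use Proposition \ref{propaux} in two ways, according to the ratio of the heights of $z_1$ and $z_2$.

\subsection{The case of distant heights}

Roth's lemma in two variables \cite[Lemma 6.3.7]{BG} reads as follows. Let $W\in\Z[t_1,t_2]$ be non-zero, with $\deg_{t_i}W\leq d_i$ for positive integers $d_1,d_2$, and let $0<\sigma\leq1/2$. Suppose that
\begin{equation} \label{roth}
\frac{d_2}{d_1}\leq\sigma\qquad\text{and}\qquad\min_i\,d_ih(z_i)\geq\sigma^{-1}\bigl(\log\|W\|+8d_1\bigr).
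\end{equation}
Then the index of $W$ at $(z_1,z_2)$, computed with $d_1,d_2$ in place of $m_1,m_2$, is at most $4\sqrt\sigma$.

\begin{lem} \label{lemgap}
If $z_1,z_2\in S$ and $810C^2\leq h_1\leq h_2$, then $h_2<81C^2h_1$.
\end{lem}

\begin{proof}
Suppose not. Take $w_1=\lfloor h_2/h_1\rfloor\geq81C^2$ and $w_2=1$, which satisfy \eqref{weights}, and let $W$ be given by Proposition \ref{propaux}. Put $d_i=Cm_i$ and $\sigma=1/(81C^2)$. Then $d_2/d_1\leq\sigma$. Also $\log\|W\|\leq2d_1$, so
\[ \min_i\,d_ih_i=d_1h_1\geq10\,\sigma^{-1}d_1\geq\sigma^{-1}\bigl(\log\|W\|+8d_1\bigr). \]
Thus \eqref{roth} holds. But the index of $W$ with respect to $d_1,d_2$ is at least $1/(2C)$, which exceeds $4\sqrt\sigma=4/(9C)$.
\end{proof}

Lemma \ref{lemgap} shows that the height is bounded on $S$, so $S$ is finite by Northcott's theorem.

\subsection{The case of comparable heights}

To count the elements of $S$ we need a companion to Roth's lemma. It is an elementary instance of the principle behind Faltings' product theorem \cite{Fa}, namely that a point of high multiplicity lies on a subvariety of small degree and height.

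\begin{lem} \label{lemcurve}
For each $B\geq1$ there is an effective $B'$ with the following property. Let $z_1,z_2$ be algebraic with $h(z_1)\geq B'$. Suppose that for some real $n\geq1$ there is a non-zero $W\in\Z[x,y]$, with total degree and $\log\|W\|$ at most $Bn$, whose multiplicity at $\xi=(z_1,z_2)$ is at least $n$. Then there is $G\in\Z[x,y]$, with total degree and $\log\|G\|$ at most $B'$, such that $G(z_1,z_2)=0$ and $G(z_1,y)\not\equiv0$.
\end{lem}

\begin{proof}
The logarithmic Mahler measure $\mathfrak m$ is additive and non-negative on $\Z[x,y]\setminus\{0\}$, and $\bigl|\mathfrak m(G)-\log\|G\|\bigr|\leq2\deg G$. In particular $\mathfrak m(W)\leq3Bn$.

The minimal polynomial of $z_1$ in $\Z[x]$ has measure at least $h(z_1)$. If $B'\geq12B$, its exponent in $W$ is therefore at most $n/4$. Let $X$ be the product, with their exponents, of the other irreducible factors of $W$ that vanish at $\xi$. Then $X$ has multiplicity at least $3n/4$ at $\xi$. No factor of $X$ vanishes identically on the line $x=z_1$, so every irreducible factor involves $y$.

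If some irreducible factor $G$ of $X$ has exponent at least $n/2$, then $\deg G\leq2B$ and $\mathfrak m(G)\leq6B$, and we are done.

Otherwise, each irreducible factor has an exponent $e<n/2$, and does not divide $\partial_y^eX$. Consider
\[ Y=\sum_{0\leq j<n/2}b_j\,\frac{\partial_y^jX}{j!}. \]
The vectors $(b_j)$ for which a given irreducible factor of $X$ divides $Y$ form a proper subspace, and there are at most $Bn$ factors. So we can choose integers $0\leq b_j\leq Bn$ for which $X$ and $Y$ are coprime. The multiplicity of $Y$ at $\xi$ is at least $n/4$.

The resultant $Z\in\Z[x]$ of $X$ and $Y$ with respect to $y$ is then non-zero. Its Sylvester matrix has at most $2Bn$ rows, and the lengths of $X$ and $Y$ are at most exponential in $n$. Hence $\mathfrak m(Z)\leq B_1n^2$, with $B_1$ depending effectively on $B$ alone. On the other hand, $Z$ vanishes at $z_1$ to an order at least equal to the intersection multiplicity of $X$ and $Y$ at $\xi$, which is at least $(3n/4)(n/4)$. Thus
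\[ \tfrac{3}{16}\,n^2\,h(z_1)\leq\mathfrak m(Z)\leq B_1n^2, \]
and this case cannot occur if $B'>16B_1/3$.
\end{proof}

Combining the two cases, we obtain our main result.

\begin{thm} \label{thmmain}
Let $U$ be admissible, and let $\theta\in\CC\setminus\{0\}$, $d\geq1$ and $\varepsilon>0$. There are only finitely many algebraic numbers $z$ with $0<|z|\leq e^{-\varepsilon h(z)}$ such that
\[ \sum_{n=0}^\infty U(n)\,P(n)\,z^n=\theta \]
for some polynomial $P$ whose coefficients, together with $z$, lie in a number field of degree at most $d$. The number of such $z$ is bounded effectively in terms of $U$, $d$ and $\varepsilon$, independently of $\theta$.
\end{thm}

\begin{proof}
Let $B'$ be the constant of Lemma \ref{lemcurve} for $B=324C^3$, and put $h_0=\max(810C^2,B')$. The number of algebraic numbers of degree at most $d$ and height less than $h_0$ is effectively bounded. If $S$ has other elements, let $z_1$ be one of least height among them, and let $z_2$ be any of them.

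Take $w_1=\lfloor h_2/h_1\rfloor$ and $w_2=1$. By Lemma \ref{lemgap}, $w_1<81C^2$. So the polynomial $W$ of Proposition \ref{propaux} has total degree and $\log\|W\|$ at most $162C^3N$. Since $m_1\geq m_2=N$, its multiplicity at $\xi$ is at least $N/2$.

We apply Lemma \ref{lemcurve} with $n=N/2$. It shows that $z_2$ is a root of a non-zero polynomial $G(z_1,y)$, where $G\in\Z[x,y]$ has degree and $\log\|G\|$ at most $B'$. The number of such $G$ is effectively bounded, and each accounts for at most $B'$ values of $z_2$.
\end{proof}

Note that the number field in Theorem \ref{thmmain} may vary with $z$. This matters for \eqref{shape}, where the surd in $c$ changes from one series to the next.

\section{Hypergeometric series} \label{sechyp}

The condition on the monodromy is easy to check for the operators that occur in Ramanujan-type series.

\begin{lem} \label{lemmum}
If a group $\Gamma\subset\mathrm{GL}_r(\CC)$ acts irreducibly and contains a unipotent element with a single Jordan block, then all its subgroups of finite index act irreducibly.
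\end{lem}

\begin{proof}
It suffices to treat a normal subgroup of finite index. By Clifford's theorem it acts semisimply. It contains a positive power of the unipotent element, which again has a single Jordan block. So its action is also indecomposable, and hence irreducible.
\end{proof}

\begin{thm} \label{thmhyp}
Let $U$ be given by \eqref{hyp}, with $r\geq2$ and $\alpha_1,\dots,\alpha_r\in\Q\setminus\Z$, and let $k\geq1$. There are only finitely many integers $T\neq0$ such that
\[ \sum_{n=0}^\infty U(n)\,\frac{P(n)}{T^n}=\frac{c}{\pi^k} \]
for some $P\in\Q[n]$ and some $c\neq0$ with $c^2\in\Q$. Their number is bounded effectively in terms of $\alpha_1,\dots,\alpha_r$.
\end{thm}

\begin{proof}
The integer $M$ in \eqref{hyp} exists, because $q^{2n}(p/q)_n/n!$ is an integer for all integers $p$ and $q\geq1$. The generating function of $U$ is annihilated by
\[ L=\Bigl(t\frac{\mathrm d}{\mathrm dt}\Bigr)^r-Mt\prod_{i=1}^r\Bigl(t\frac{\mathrm d}{\mathrm dt}+\alpha_i\Bigr). \]
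Since no $\alpha_i$ is an integer, the monodromy of $L$ is irreducible. By Levelt's theorem, the local monodromy at $0$ is conjugate to the companion matrix of $(X-1)^r$, so it is unipotent with a single Jordan block. (Both facts are in \cite[Section 3]{BH}.) Hence $U$ is admissible, by Lemma \ref{lemmum}.

The argument $z=1/T$ satisfies $|z|=e^{-h(z)}$, and $P/c$ has coefficients in a field of degree at most $2$. Theorem \ref{thmmain} now applies with $\theta=\pi^{-k}$, $d=2$ and $\varepsilon=1$.
\end{proof}

For instance, the table in \cite{CG} contains series
\[ \sum_{n=0}^\infty\frac{(6n)!}{n!^6}\,\frac{P(n)}{T^n}=\frac{c}{\pi^2} \]
with $T=10^6$, $T=-2^{18}$ and $T=-2880^3$. By Theorem \ref{thmhyp}, only finitely many further bases can ever be added to these. The same holds for $\binom{2n}{n}^7$, which underlies Gourevitch's series for $1/\pi^3$, and for $\binom{2n}{n}^{2k+1}$ and $1/\pi^k$ in general.

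The families in \cite{CG} have $r=2k+1$ and $\alpha_i\in(0,1)$, with $\prod_i(X-e^{2\pi\mathrm i\alpha_i})\in\Z[X]$. For a given $k$ there are finitely many such families. So \emph{for each $k$, only finitely many pairs consisting of such a family and an integer base give a rational series for $1/\pi^k$}.

\begin{remark}
By Lemma \ref{lemmum}, Theorem \ref{thmmain} applies to the integral power series solution of any Calabi--Yau operator with irreducible monodromy, since such an operator is maximally unipotent at $0$. This is the setting of the non-hypergeometric series in \cite{AG}. Rational arguments other than $1/T$ are covered as long as $z=u/v$ satisfies $|u|\leq|v|^{1-\varepsilon}$. The right hand side may also be replaced by an algebraic multiple, of bounded degree, of any other fixed non-zero constant, such as a quotient of gamma values.
\end{remark}

\section{Concluding remarks}

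Condition \eqref{small} is the source of all the smallness in Step 2 of Proposition \ref{propaux}. An identity \eqref{shape} gives information at one archimedean place only, and we need this place to carry a fixed proportion of the height of $z$. We have not been able to treat rational arguments whose numerator and denominator are of comparable size, and finiteness over all rational $z$ remains open. It would follow from Theorem \ref{thmmain} if the numerator of $z$ were known to be bounded, as it is in all the convergent series listed in \cite{CG}.

\subsection{Notes on effectivity}

As is usual with Roth's lemma, we can bound the number of solutions but not their heights. Lemma \ref{lemgap} shows what is missing: either every element of $S$ has height below the computable number $810C^2$, or any one element above this threshold gives a computable bound for all the others.

The case $k=1$ indicates what a bound for the heights would involve. For $U(n)=(6n)!/\bigl((3n)!\,n!^3\bigr)$, the Chudnovskys' formula (see \cite{CG}) turns every rational singular modulus $j$ with $|j|>1728$ into a rational series for $1/\pi$ with base $j$. Theorem \ref{thmhyp} therefore implies that there are only finitely many imaginary quadratic orders of class number one, and an effective bound for the bases would give an effective solution of the class number one problem.

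\end{document}
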